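\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\it Proof}\,:]}{\hfill{$\Box$}\endtrivlist}

\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\esf{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\ve{{\varepsilon}}
\def\rth{{\mathbb{R}^3}}

\title{Bending the Catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nonempty closed connected subset of $\rth$ is the curvature blow-up set of a sequence of complete Alexandrov embedded minimal annuli of finite total curvature. Away from this set the annuli converge to horizontal planes. Their universal covers are complete Alexandrov embedded minimal planes with the same behavior. For embedded minimal disks in balls that exhaust $\rth$, theorems of Colding-Minicozzi and Meeks force a nonempty blow-up set to be a straight line orthogonal to the limit planes.

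The surfaces, which we call {\em bent catenoids}, belong to an infinite dimensional family of deformations of the universal cover of the catenoid. We obtain them by solving a linear equation for their Weierstrass spinors. We also show that the conjugates of the circular bent helicoids $H_n$, $n\ge2$, of Meeks and Weber are Alexandrov embedded, although they have two ends and no flux.
\end{abstract}

\section{Introduction.}

Colding and Minicozzi \cite{cm4} described how embedded minimal disks degenerate. Suppose that the disks are properly embedded in balls that exhaust $\rth$, and that their curvature blows up at some point. Then a subsequence converges to a foliation by parallel planes away from a Lipschitz curve. Meeks \cite{me1,me2} proved that a singular curve of this kind is $C^{1,1}$ and orthogonal to the leaves, so that here it is a straight line. Meeks and Rosenberg \cite{mr} used the Colding-Minicozzi theory to show that a properly embedded simply connected minimal surface is a plane or a helicoid. The corresponding statement for annuli, that only the catenoid occurs, follows from work of Collin \cite{co} and Schoen \cite{sc}.

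Locally there is more freedom. Meeks and Weber \cite{mw} bent the helicoid along an arbitrary $C^{1,1}$-curve and so realized that curve as a singular set. Other local examples are due to Hoffman and White \cite{hw}, Kleene \cite{kl}, and Breiner and Kleene \cite{bk}. White \cite{wh} proved that the blow-up set always lies locally in a $C^1$-curve. The bent helicoids along a circle extend to complete surfaces $H_n$, but the uniqueness theorems above prevent these from being embedded.

We study what happens to complete surfaces when only one side of embeddedness is kept. A complete immersion $X\colon M\to\rth$ is {\em Alexandrov embedded} if $M$ is the boundary of a three-manifold $W$, and $X$ extends to an immersion of $W$ whose induced flat metric is complete. In several classical problems this hypothesis leads to rigidity. It suffices for Alexandrov's characterization of the round sphere \cite{al}. Brendle \cite{br} proved that Alexandrov embedded minimal tori in $\esf^3$ are rotationally symmetric. Cos\'{\i}n and Ros \cite{cr} classified the Alexandrov embedded minimal surfaces of genus zero with coplanar catenoidal ends by their flux polygons.

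The obvious Alexandrov embedded minimal planes and annuli in $\rth$ are the plane, the helicoid, the covers of the catenoid and the helicoidal surfaces in their associate family. Each has a one-parameter group of symmetries. Our main theorem shows that the class is in fact very flexible.

\begin{theorem}\label{thm1}
Let $K\subset\rth$ be any nonempty closed connected set. There is a sequence $M_j$ of complete Alexandrov embedded minimal annuli of finite total curvature with the following properties.
\begin{enumerate}
\item Every point of $K$ is a limit of points of $M_j$ at which the curvature tends to infinity. On each compact subset of $\rth-K$, the curvature of the $M_j$ is uniformly bounded.
\item On compact subsets of $\rth-K$, the tangent planes of the $M_j$ converge uniformly to the horizontal plane. As sets, the $M_j$ converge to the closure of the union of the horizontal planes that meet $K$.
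\item If $K$ is the image of a continuous closed curve $c$, then the $M_j$ can be chosen to contain generators of their fundamental groups that converge uniformly to $c$.
\end{enumerate}
Each $M_j$ bounds a properly immersed three-manifold, and its universal cover is a complete Alexandrov embedded minimal plane.
\end{theorem}

Thus the foliation of $\rth$ by horizontal planes is a limit of complete Alexandrov embedded minimal planes whose singular set is a slanted line, a nowhere differentiable graph over the $x_3$-axis, or a solid cylinder. The orthogonality, the regularity and the one-dimensionality of the singular set are all lost.

The annuli are quotients of members of the following family of {\em bent catenoids}.

\begin{theorem}\label{thm2}
There is a real analytic family of complete Alexandrov embedded minimal immersions $X_\delta\colon\C\to\rth$ of bounded curvature, parametrized by a ball in an infinite dimensional Banach space, in which $X_0$ is the universal cover of the catenoid. Modulo similarities and reparametrizations, it contains subfamilies of arbitrarily large dimension.
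\end{theorem}

The main difficulty is at infinity. The universal cover of the catenoid bounds the cover of the region between its two ends, and the thickness of this region grows only logarithmically. A typical deformation moves the ends by a positive power of the radius, and they cross. So all growing terms of the two ends must agree exactly. We prescribe the conformal map that matches one end with the other, and the agreement then becomes a {\em linear} equation for the spinor of the surface. The parameter $\delta$ is the deviation of this map from the identity.

To prove Theorem~\ref{thm1}, we choose $\delta$ so that two of its oscillations interact at second order and move the waist of the catenoid horizontally, while a slow term moves it vertically. Producing a drift from products of oscillations is a familiar device in control theory.

We also have explicit examples, which are not obtained by perturbation.

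\begin{theorem}\label{thm3}
For every integer $n\ge2$, the conjugate of the bent helicoid $H_n$ is a complete Alexandrov embedded minimal annulus with total curvature $-4\pi(n+1)$ and vanishing flux.
\end{theorem}

All associates of these annuli are well defined. So the theorem of Choi, Meeks and White \cite{cmw}, that properly embedded minimal surfaces with more than one end are minimally rigid, does not extend to Alexandrov embedded surfaces either.

We obtain no new embedded surfaces, and we do not classify the Alexandrov embedded ones. All our examples are unbounded, which leaves open the analogue of the embedded Calabi-Yau theorem of Colding and Minicozzi \cite{cmcy}.

\begin{question}
Can a complete Alexandrov embedded minimal disk lie in a ball?
\end{question}

\section{The circular case: conjugates of bent helicoids.}

We begin with Theorem~\ref{thm3}, whose proof shows in a simple case how the three-manifolds will be built. Fix an integer $n\ge2$. For $z=x+iy$, put
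\[
c(z)=(\cos z,\sin z,0),\qquad w(z)=\sin(nz)\,c(z)+\cos(nz)\,e_3 .
\]
The Bj\"orling representation in \cite[Section 2]{mw} parametrizes $H_n$ by the real part of $c(z)+i\int_0^z w$. It is a complete annulus of total curvature $-4\pi(n+1)$. Since $w$ has no constant Fourier coefficient, this holomorphic map is $2\pi$-periodic. Hence the conjugate surface is defined on $\C/2\pi\Z$ and has no flux.

Let $R=(\cos x,\sin x,0)$ and $T=(-\sin x,\cos x,0)$, so that $c(z)=\cosh y\,R+i\sinh y\,T$. The conjugate surface is
\[
E(x,y)+\sinh y\,T(x),\qquad\text{where}\quad E=\re\int_0^z w .
\]
The map $E$ is even in $y$, so it is an analytic function of $x$ and $u=y^2$. Define
\[
W=\{(x,u,v)\in(\R/2\pi\Z)\times[0,\infty)\times\R\mid v^2\le\sinh^2\sqrt u\},
\qquad \Psi=E(x,\sqrt u)+v\,T(x).
\]
Then $W$ is a smooth manifold with boundary. Its boundary is parametrized by $(x,y^2,\sinh y)$, $y\in\R$, and $\Psi$ restricts there to the conjugate surface.

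We have $\Psi_v=T$, $E_x=\re w$, $E_y=-\im w$ and $T'=-R$. Modulo $T$, this gives
\begin{align*}
\Psi_x&\equiv(\cosh y\,\sin nx\,\cosh ny-v)\,R+\cos nx\,\cosh ny\,e_3,\\
\Psi_u&\equiv\frac{\sinh ny}{2y}\,\big(-\cosh y\,\cos nx\,R+\sin nx\,e_3\big).
\end{align*}
Up to sign, the Jacobian of $\Psi$ is therefore
\[
\frac{\sinh ny}{2y}\,\big(\cosh y\,\cosh ny-v\sin nx\big).
\]
It is positive on $W$, also at $y=0$, because $|v|\le\sinh y$.

As $y\to\infty$, the leading term of $\int_0^z w$ is a null vector, and $|E|$ is asymptotic to $e^{(n+1)y}/(4(n+1))$, uniformly in $x$. So $\Psi$ is a proper immersion, and its induced metric is complete. This proves Theorem~\ref{thm3}.

\section{Spinors and the analytic representation of bent catenoids.}

We use the spinor form of the Weierstrass representation; see \cite{ks}. Write $\zeta=s+i\theta$ and $\rth=\C\times\R$. A pair $S=(p,q)$ of holomorphic functions defines a conformal harmonic map $X=(Z,H)$ by
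\begin{equation}\label{eq:W}
dZ=p^2\,d\zeta-\overline{q^2\,d\zeta},\qquad dH=2\re(pq\,d\zeta).
\end{equation}
We call $S$ a {\em spinor} of $X$. With $|S|^2=|p|^2+|q|^2$, the line element, the norm of the second fundamental form and the vertical component of the unit normal are
\begin{equation}\label{eq:geom}
|S|^2\,|d\zeta|,\qquad |A|=2\sqrt2\,\frac{|pq'-qp'|}{|S|^4},\qquad N_3=\frac{|p|^2-|q|^2}{|S|^2}.
\end{equation}
The universal cover of the catenoid is given by
\[
S^0=(e^{\zeta/2},e^{-\zeta/2}),\qquad X^0=(2\cosh s\,e^{i\theta},\,2s).
\]

For an entire function $f$, let $f^*(\zeta)=\overline{f(-\bar\zeta)}$. Thus $f^*=\bar f$ on the imaginary axis. Define the real linear operator
\[
J(p,q)=(q^*,-p^*),\qquad J^2=-1 .
\]
Substitution in (\ref{eq:W}) shows that $JS$ is a spinor of $X(-\bar\zeta)$. Consequently, if $\delta$ is holomorphic and $|\delta'|<1$, then
\begin{equation}\label{eq:tilde}
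\widetilde X(\zeta)=X\big(-\overline{\zeta+\delta(\zeta)}\,\big)\quad\text{has the spinor}\quad U_\delta JS,
\end{equation}
where
\[
(U_\delta f)(\zeta)=\sqrt{1+\delta'(\zeta)}\;f(\zeta+\delta(\zeta)).
\]

For an interval $I$, let $\ell(I)$ be the Banach space of sums
\[
f=\sum_{\mu\in I}f_\mu e^{\mu\zeta},\qquad \|f\|=\sum_\mu|f_\mu|<\infty .
\]
The numbers $\mu$ with $f_\mu\ne0$ are the {\em frequencies} of $f$. We have $\|fg\|\le\|f\|\,\|g\|$, and the operation $*$ reverses the signs of the frequencies. Moreover,
\begin{equation}\label{eq:growth}
|f(\zeta)|\le\|f\|\,e^{bs}\quad\text{for $s\ge0$, if all frequencies of $f$ are at most $b$.}
\end{equation}
Our spinors and parameters lie in the spaces
\[
\cE=\ell([-\tfrac12,\tfrac12])^2,\qquad \cD=\ell((-1,0]),
\]
whose elements are entire functions.

For $\delta\in\cD$ we have $\|\delta'\|\le\|\delta\|$, and for $S\in\cE$ we have $\|S^{(k)}\|\le2^{-k}\|S\|$. The expansion
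\begin{equation}\label{eq:U}
U_\delta S=\sqrt{1+\delta'}\;\sum_{k\ge0}\frac{\delta^k\,S^{(k)}}{k!}
\end{equation}
therefore shows that, for $\|\delta\|<1$, the operator $U_\delta\colon\cE\to\ell((-\infty,\frac12])^2$ is bounded and depends analytically on $\delta$. These series converge on the half plane $s\ge0$.

Let $\Pi$ be the projection that deletes all frequencies $\mu\le-\frac12$.

\begin{lemma}\label{lem:solve}
For every sufficiently small $\delta\in\cD$, there is a unique $S=S^\delta\in\cE$ whose coefficient of $e^{\zeta/2}$ is $(1,0)$ and which satisfies
\begin{equation}\label{eq:match}
\Pi\,(S-U_\delta JS)=0 .
\end{equation}
The map $\delta\mapsto S^\delta$ is real analytic, takes $0$ to $S^0$, and has injective differential at $0$. If the frequencies of $\delta$ lie in $\frac1m\Z$ for a positive integer $m$, then those of $S^\delta$ lie in $\frac12+\frac1m\Z$.
\end{lemma}

\begin{proof}
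Since $JS^0=(e^{\zeta/2},-e^{-\zeta/2})$, we have $\Pi(S^0-JS^0)=0$. Write $S=S^0+V$, where $V$ lies in the subspace $\cE_0\subset\cE$ of sums without the frequency $\frac12$. Then (\ref{eq:match}) becomes
\begin{equation}\label{eq:V}
\Pi(1-U_\delta J)V=\Pi(U_\delta-1)JS^0 .
\end{equation}

We claim that $\Pi(1-J)\colon\cE_0\to\ell((-\frac12,\frac12])^2$ is an isomorphism of real Banach spaces. On sums with frequencies in $(-\frac12,\frac12)$ it equals $1-J$, whose inverse is $\frac12(1+J)$. On terms of frequency $-\frac12$ it equals $-J$, which maps them bijectively to the terms of frequency $\frac12$. This proves the claim. A Neumann series now solves (\ref{eq:V}) uniquely, and the solution is real analytic in $\delta$.

The derivative at $0$ of the right side of (\ref{eq:V}) is
\[
\delta\mapsto\big(\tfrac12e^{\zeta/2}(\delta+\delta'),\,0\big).
\]
It is injective, because $-1$ is not a frequency of $\delta$. Finally, under the last hypothesis of the lemma, every operator in the Neumann series preserves the sums with frequencies in $\frac12+\frac1m\Z$, a set which is symmetric about $0$.
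\end{proof}

The {\em bent catenoid} $X_\delta\colon\C\to\rth$ is the map with spinor $S^\delta$ and $X_\delta(0)=0$. Its {\em waist} is the curve $\theta\mapsto X_\delta(i\theta)$.

\section{The geometry and Alexandrov embeddedness of bent catenoids.}

In this section $\|\delta\|$ is smaller than a suitable absolute constant, and all constants are absolute. We write $X=X_\delta$ and $S=S^\delta=(p,q)$. By Lemma~\ref{lem:solve}, $\|S-S^0\|\le C\|\delta\|$. It follows from (\ref{eq:growth}) and its mirror image that
\begin{equation}\label{eq:close}
|S-S^0|+|S'-(S^0)'|\le C\|\delta\|e^{|s|/2},\qquad |dX-dX^0|\le C\|\delta\|e^{|s|}.
\end{equation}

\begin{proposition}\label{prop:geom}
The map $X$ is a complete minimal immersion of bounded curvature, and $|A|\ge\frac12$ on its waist. If $X(\zeta)$ has distance $d>0$ from the waist in $\rth$, then at $\zeta$ we have $|A|\le C/d$, and the tangent plane makes an angle at most $C(\|\delta\|+1/d)$ with the horizontal. Furthermore,
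\begin{equation}\label{eq:rays}
X(s+i\theta)=X(i\theta)+(e^{|s|+i\theta},0)+O\big(1+|s|+\|\delta\|e^{|s|}\big).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq:close}), $\frac12e^{|s|}\le|S|^2\le3e^{|s|}$. So $X$ is a complete immersion, and $d\le3e^{|s|}$. Also
\[
pq'-qp'=-1+O(\|\delta\|e^{|s|}).
\]
Hence (\ref{eq:geom}) gives $|A|\le Ce^{-|s|}$ everywhere, and $|A|=1/\sqrt2+O(\|\delta\|)$ for $s=0$.

For $s\ge0$ we have $|q/p|\le C(\|\delta\|+e^{-|s|})$, and for $s\le0$ the same bound holds for $|p/q|$. This proves the statement about tangent planes. Formula (\ref{eq:rays}) follows by integrating (\ref{eq:close}) in $s$.
\end{proof}

The next lemma contains the geometric meaning of equation (\ref{eq:match}). Each end may be far from the corresponding end of the catenoid, but the difference of the two ends is almost unchanged.

\begin{lemma}\label{lem:gap}
Let $D=X-\widetilde X$, with $\widetilde X$ as in (\ref{eq:tilde}). On the half plane $s\ge0$,
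\[
|dD-4e_3\,ds|\le C\|\delta\|,\qquad |D-4s\,e_3|\le C\|\delta\|(1+s).
\]
\end{lemma}

\begin{proof}
Let $(\tilde p,\tilde q)=U_\delta JS$. The frequencies of $p,q,\tilde p,\tilde q$ are at most $\frac12$. By (\ref{eq:match}), those of $p-\tilde p$ and $q-\tilde q$ are at most $-\frac12$. So the functions
\[
p^2-\tilde p^2,\qquad q^2-\tilde q^2,\qquad pq-\tilde p\tilde q=(p-\tilde p)q+\tilde p(q-\tilde q)
\]
have no positive frequency. In norm they differ by $O(\|\delta\|)$ from their values for $\delta=0$, which are $0$, $0$ and $2$. The first inequality now follows from (\ref{eq:W}) and (\ref{eq:growth}).

For $s=0$ we have $\widetilde X(\zeta)=X(\zeta-\overline{\delta(\zeta)})$, so $D=O(\|\delta\|)$ there. Integration in $s$ gives the second inequality.
\end{proof}

\begin{proposition}\label{prop:alex}
The bent catenoid $X$ is Alexandrov embedded. Suppose in addition that the frequencies of $\delta$ lie in $\frac1m\Z$ and that $X(2\pi im)=X(0)$. Then $X$ descends to a complete minimal annulus of total curvature $-4\pi m$ which bounds a properly immersed three-manifold.
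\end{proposition}

\begin{proof}
We first reparametrize the lower end. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
\Phi(\zeta)=\zeta-\chi(-s)\,\overline{\delta(-\bar\zeta)} .
\]
The map $\Phi-\mathrm{id}$ is $O(\|\delta\|)$ in every $C^k$-norm on $\C$, so $\Phi$ is a diffeomorphism. Let $Y(s,\theta)=X(\Phi(s+i\theta))$. Then
\[
Y(s,\theta)=X(s+i\theta)\ \text{ for } s\ge-1,\qquad
Y(-s,\theta)=\widetilde X(s+i\theta)\ \text{ for } s\ge2 .
\]

Now join $Y(-s,\theta)$ to $Y(s,\theta)$ by a straight segment. On the manifold
\[
W=\{(\theta,u,v)\in\rth\mid v^2\le u\},
\]
set $s=\sqrt u$ and
\[
\Psi(\theta,u,v)=\frac{Y(s,\theta)+Y(-s,\theta)}2+v\,\frac{Y(s,\theta)-Y(-s,\theta)}{2s}.
\]
Both fractions are even in $s$ and analytic near $s=0$, so $\Psi$ is smooth on $W$. On the boundary, $\Psi(\theta,v^2,v)=Y(v,\theta)$.

For the catenoid $X^0$ this construction gives
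\[
\Psi^0=(2\cosh\sqrt u\;e^{i\theta},\,2v).
\]
This is the universal covering of the closed region outside the catenoid, so it induces a complete metric $g_0$ on $W$. We claim that
\begin{equation}\label{eq:Psi}
|d\Psi-d\Psi^0|_{g_0}\le C\|\delta\|\quad\text{on } W.
\end{equation}

On $\{u\le9\}$, the metric $g_0$ is uniformly equivalent to $d\theta^2+du^2+dv^2$. There $d\Psi$ depends linearly on $Y$ and is bounded in terms of the derivatives of $Y$ of orders one to three on $|s|\le3$. Since the frequencies of $S$ are bounded, these derivatives differ from those of $X^0$ by $O(\|\delta\|)$, uniformly in $\theta$. So (\ref{eq:Psi}) holds on this set.

On $\{u\ge4\}$, use the coordinates $s$, $\theta$ and $t=v/s\in[-1,1]$. Then
\[
g_0=4\sinh^2s\,ds^2+4\cosh^2s\,d\theta^2+4(s\,dt+t\,ds)^2
\]
is uniformly equivalent to $e^{2s}(ds^2+d\theta^2)+s^2dt^2$. Here $\Psi=X-\frac12(1-t)D$. By (\ref{eq:close}) and Lemma~\ref{lem:gap},
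\[
|\Psi_s-\Psi^0_s|+|\Psi_\theta-\Psi^0_\theta|\le C\|\delta\|e^s,\qquad
|\Psi_t-\Psi^0_t|\le C\|\delta\|s .
\]
This proves (\ref{eq:Psi}). It follows that $\Psi$ is an immersion whose induced metric is at least $\frac14g_0$, and hence complete.

Under the additional hypotheses, Lemma~\ref{lem:solve} shows that $dX$ has period $2\pi im$, and then so does $X$. The map $\Phi$ commutes with this translation, so $\Psi$ is $2\pi m$-periodic in $\theta$. By (\ref{eq:rays}) and Lemma~\ref{lem:gap}, $|\Psi|\to\infty$ as $u\to\infty$. So $\Psi$ is proper on the quotient.

The functions $e^{\zeta/2}p$ and $e^{\zeta/2}q$ are polynomials of degree at most $m$ in $e^{\zeta/m}$. Since $|S|^2$ is comparable to $e^{|s|}$, they have no common zero, and one of them has degree $m$. Hence the Gauss map has degree $m$.
\end{proof}

We can now prove Theorem~\ref{thm2}. Only its last statement remains to be checked. The immersion $X_\delta$ determines $S^\delta$ up to sign. By Lemma~\ref{lem:solve}, the map $\delta\mapsto S^\delta$ embeds a neighborhood of $0$ in any finite dimensional subspace of $\cD$. A reparametrization that relates two conformal immersions of $\C$ is a conformal or anticonformal affine map. So the equivalence in question is given by one finite dimensional Lie group, whereas the subspace can have any dimension. This proves the theorem.

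\section{Approximation results.}

We now show that the waist can be given any slowly varying mean velocity. Let
\[
V=(V_h,V_3)\colon\R/2\pi\Z\to\C\times\R
\]
be a trigonometric polynomial of degree at most $N$. Let $m$ be a large multiple of $3$, and put $\ve=m^{-1/3}$. In this section, constants depend only on $N$ and on a bound for the coefficients of $V$.

Write $V_h(t)=\sum_k a_ke^{ikt}$ and $V_3(t)=\sum_k h_ke^{ikt}$, and define
\[
b=-18i\sum_k a_ke^{k\zeta/m},\qquad
d=-i\Big(h_0+2\sum_{k>0}h_{-k}e^{-k\zeta/m}\Big).
\]
The frequencies of $d$ are nonpositive, and
\begin{equation}\label{eq:bd}
\frac{i\,b(i\theta)}{18}=V_h(\theta/m),\qquad -\im d(i\theta)=V_3(\theta/m),\qquad \|b'\|+\|d'\|=O(1/m).
\end{equation}
We choose
\begin{equation}\label{eq:delta}
\delta=\ve\delta_1+\ve^2\delta_2,\qquad \delta_1=e^{-\zeta/3}+b\,e^{-2\zeta/3},\qquad \delta_2=d .
\end{equation}
For large $m$, this is an element of $\cD$ of norm $O(\ve)$ with frequencies in $\frac1m\Z$.

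\begin{lemma}\label{lem:drift}
For $0\le\theta\le2\pi m$,
\[
\ve X_\delta(i\theta)=\int_0^{\theta/m}V(t)\,dt+O(\ve).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:W}), the velocity of the waist is
\begin{equation}\label{eq:vel}
Z_\theta=i\big(p^2+(q^*)^2\big),\qquad H_\theta=-2\im(pq).
\end{equation}
The norms of $\delta_1$ and $\delta_2$ are bounded independently of $m$. So analyticity in Lemma~\ref{lem:solve} gives
\[
S^\delta=S^0+\ve(p_1,q_1)+\ve^2(p_2,q_2)+O(\ve^3)
\]
in norm, with bounded coefficients. By (\ref{eq:U}),
\[
U_\delta=1+\ve L_1+\ve^2(L_2+Q)+O(\ve^3),
\]
where
\[
L_kf=\delta_kf'+\tfrac12\delta_k'f,\qquad
Qf=\tfrac12\delta_1^2f''+\tfrac12\delta_1\delta_1'f'-\tfrac18(\delta_1')^2f .
\]
We say that a frequency is {\em near} $\mu$ if it is $\mu+O(1/m)$. For large $m$, the operators $L_1$ and $Q$ lower every frequency by at least $\frac14$.

The first order part of (\ref{eq:match}) is
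\[
\Pi(p_1-q_1^*,\;q_1+p_1^*)=\Pi L_1JS^0=(r,0),
\]
with
\[
r=\tfrac12e^{\zeta/2}(\delta_1+\delta_1')=\tfrac13e^{\zeta/6}+\big(\tfrac16b+\tfrac12b'\big)e^{-\zeta/6}.
\]
Its solution is $p_1=\frac12r$, $q_1=-\frac12r^*$. The second order part is
\[
\Pi(p_2-q_2^*,\;q_2+p_2^*)=\Pi\big(L_1J(p_1,q_1)+(L_2+Q)JS^0\big).
\]
It shows that all frequencies of $p_2$ and $q_2$ are near points of $\frac12+\frac13\Z$. On the right side, only the first component of $L_2JS^0$ has frequencies near $\frac12$. Hence:
\begin{enumerate}[(a)]
\item $q_2+p_2^*$ has no frequency near $\frac12$, and so $p_2+q_2^*$ has none near $-\frac12$;
\item the part of $p_2-q_2^*$ with frequencies near $\frac12$ is $\frac12e^{\zeta/2}(d+d')$.
\end{enumerate}

We insert the expansion in (\ref{eq:vel}). On the imaginary axis, $\im f^*=-\im f$ and $rr^*$ is real. Therefore
\begin{align*}
Z_\theta&=2ie^{\zeta}+i\ve^2\Big(2e^{\zeta/2}(p_2+q_2^*)+\tfrac12r^2\Big)+O(\ve^3),\\
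H_\theta&=-2\ve\im\big(e^{-\zeta/2}r\big)-2\ve^2\im\big(e^{-\zeta/2}(p_2-q_2^*)\big)+O(\ve^3).
\end{align*}
All frequencies in the displayed terms are near points of $\frac13\Z$. The terms with frequencies not near $0$ have bounded total norm and frequencies of absolute value at least $\frac14$. So their integral over any $\theta$-interval is $O(1)$.

By (a), (b) and the formula for $r$, the terms with frequencies near $0$ are
\[
i\ve^2\Big(\frac{b}{18}+\frac{b'}{6}\Big)\ \text{ in } Z_\theta,\qquad
-\ve^2\im(d+d')\ \text{ in } H_\theta .
\]
By (\ref{eq:bd}), together they equal $\ve^2V(\theta/m)+O(\ve^3)$. As $\ve^3m=1$, the errors $O(\ve^3)$ contribute $O(1)$ over $[0,2\pi m]$. We obtain
\[
X_\delta(i\theta)=\ve^2m\int_0^{\theta/m}V(t)\,dt+O(1),
\]
and multiplication by $\ve$ finishes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm1} for trigonometric curves.}

\begin{proposition}\label{prop:trig}
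Let $c\colon\R/2\pi\Z\to\rth$ be a trigonometric polynomial, let $P$ be the union of the horizontal planes that meet $c$, and let $\eta,R>0$. There is a complete minimal annulus $M$ of finite total curvature, similar to one of the annuli in Proposition~\ref{prop:alex}, with these properties.
\begin{enumerate}
\item Its waist, suitably parametrized, is uniformly within $\eta$ of $c$. On the waist, $|A|\ge1/\eta$.
\item At distance $d>0$ from the waist, $|A|\le C/d$ with an absolute constant $C$, and the tangent plane makes an angle at most $\eta(1+1/d)$ with the horizontal.
\item Each point of $M\cap B_R(0)$ is within $\eta$ of $P$, and each point of $P\cap B_R(0)$ is within $\eta$ of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first close the period. For $v$ in the closed unit ball of $\rth$, define $\delta(v)$ by (\ref{eq:delta}) with $V=c'+v$. By Lemma~\ref{lem:drift},
\begin{equation}\label{eq:waist}
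\ve X_{\delta(v)}(imt)=c(t)-c(0)+tv+O(\ve),\qquad 0\le t\le2\pi,
\end{equation}
uniformly in $v$. Thus the continuous map
\[
v\mapsto v-\frac{\ve}{2\pi}X_{\delta(v)}(2\pi im)
\]
takes the unit ball into a ball of radius $O(\ve)$ about $0$. For large $m$, Brouwer's theorem provides a fixed point $v=O(\ve)$. For this $v$ we have $X_{\delta(v)}(2\pi im)=0=X_{\delta(v)}(0)$. By Proposition~\ref{prop:alex}, the map
\[
F=c(0)+\ve X_{\delta(v)}
\]
descends to an annulus $M$ of the required kind.

By (\ref{eq:waist}), $F(imt)=c(t)+O(\ve)$. Statements 1 and 2 follow for large $m$ by rescaling Proposition~\ref{prop:geom}, since $\|\delta(v)\|=O(\ve)$.

For statement 3, put $\rho=\ve e^{|s|}$ and note that $\ve(1+|s|)\le2\sqrt{\ve\rho}$. Then (\ref{eq:rays}) gives
\[
F(s+i\theta)=c(\theta/m)+(\rho e^{i\theta},0)+O\big(\sqrt\ve\,(1+\rho)\big).
\]
If this point lies in $B_R(0)$ and $m$ is large, then $\rho$ is bounded independently of $m$. So the point is within $O(\sqrt\ve)$ of $P$.

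Conversely, a point of $P\cap B_R(0)$ has the form $c(t)+(\rho_0e^{i\alpha},0)$ with $\rho_0\ge0$ bounded. Choose $\theta\equiv\alpha$ modulo $2\pi$ with $|\theta-mt|\le\pi$, and choose $s$ so that $\rho=\max(\rho_0,\ve)$. Then $F(s+i\theta)$ is within $O(\sqrt\ve)$ of the given point.
\end{proof}

\section{The proof of Theorem~\ref{thm1} in the general case.}

Let $K$ be nonempty, closed and connected, and let $j$ be a large integer. Choose a finite subset of $K$ that comes within $1/j$ of every point of $K\cap B_j(0)$. Since $K$ is connected, any two of its points are joined by a finite chain in $K$ with steps shorter than $1/j$. So there is a closed polygon that passes through the finite subset and stays within $1/j$ of $K$. Approximate this polygon uniformly within $1/j$ by a trigonometric polynomial $c_j$. If $K$ is the image of a given continuous closed curve $c$, we instead let $c_j$ approximate $c$ uniformly within $1/j$.

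Let $M_j$ be the annulus of Proposition~\ref{prop:trig} for $c_j$, $\eta=1/j$ and $R=j$. Its waist lies within $3/j$ of $K$ and comes within $3/j$ of every point of $K\cap B_j(0)$. Since $|A|\ge j$ on the waist, the curvature blows up at every point of $K$.

A compact subset of $\rth-K$ stays a fixed positive distance away from the waists for large $j$. By statement 2 of the proposition, the curvature is uniformly bounded there and the tangent planes converge uniformly to the horizontal plane.

The intervals $x_3(c_j)$ converge to the closure of the interval $x_3(K)$. So statement 3 identifies the limit of the sets $M_j$ with the closure of the union of the horizontal planes that meet $K$. The waist generates the fundamental group of $M_j$, and in the case of a given curve $c$ it converges uniformly to $c$.

Finally, by Proposition~\ref{prop:alex}, each $M_j$ bounds a properly immersed three-manifold, and its universal cover is Alexandrov embedded. This completes the proof of Theorem~\ref{thm1}.

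\end{document}
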